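\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\begin{document}

\title{The Optimal Resilience of Circuits to Short-Circuit Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
What fraction of the gates on each path of a Boolean circuit can be
short-circuited without changing the function it computes? For formulas of
sub-exponential size the answer is $1/5$ (Braverman, Efremenko, Gelles and
Yitayew, 2019). For general circuits, the best published transformation
tolerates a fraction $1/51$ and has quasi-polynomial size.

We show that for circuits of unbounded fan-in the answer is exactly $1/3$.
Every function has a circuit of depth $3\theta+7$ that tolerates $\theta$
faults on every path, while parity requires depth $3\theta+2$. For fixed
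$\theta$, our circuit has size polynomial in the DNF and CNF sizes of the
function. We also convert every circuit into one of polynomial size that
tolerates a fraction $1/4-\eps$. Thus the $1/5$ barrier for formulas does not
apply to circuits. Both constructions use the adaptive-length principle of
Agrawal, Gelles and Sahai: the noise that has already been observed determines
how much redundancy is still needed.
\end{abstract}

\section{Introduction}

How unreliable can the gates of a circuit be before reliable computation
becomes impossible? Von Neumann~\cite{vN56} studied this question for gates
that fail at random. Arbitrary worst-case faults are hopeless, since the
adversary can flip the output gate. Kleitman, Leighton and Ma~\cite{KLM97}
therefore introduced \emph{short-circuit} faults, in which a faulty gate
outputs one of its inputs, chosen by the adversary. Kalai, Lewko and
Rao~\cite{KLR12} showed that formulas can survive such faults in a constant
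fraction of the gates on \emph{every} path, and asked for the largest possible
fraction. Braverman, Efremenko, Gelles and Yitayew~\cite{BEGY19} proved that
it is $1/5$ for formulas of sub-exponential size.

Much less is known when gates may be shared. Efremenko et al.~\cite{EHK22}
convert a circuit of size $s$ into one of size $s^{O(\log s)}$ that tolerates
a fraction $1/51$. The impossibility proof for formulas does not apply to
circuits, and to our knowledge the threshold for circuits had not been
determined. We determine it here.

It helps to view a circuit as a game~\cite{KW90}. Two players walk from the
output towards a literal. Alice holds a $1$-input and moves at OR gates, Bob
holds a $0$-input and moves at AND gates, and a fault overrides a move. In a
formula, different branches share no gates, so the adversary can in effect
place its faults as the walk proceeds. A circuit can join its branches by
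extra wires, so that faults in different branches lie on a common path and are
charged to one budget. Moreover, the faults are fixed before the circuit is
evaluated, so a player's moves may describe the faults that lie ahead.

These descriptions must themselves be sent through faulty gates, and sending
them with fixed redundancy is too expensive. We use the main idea of Agrawal,
Gelles and Sahai~\cite{AGS16}. In their protocols the receiver of the first
message measures how close it came to being ambiguous, and this sets the
length of the reply. A nearly ambiguous message shows that the adversary has
spent much of its budget, so a short reply suffices. In our circuits, the
first part of the walk yields candidate messages, each with a bound on the
faults that remain if it is the true one. The rest of the walk is sized
according to these bounds.

\subsection{Our Results: Unrestricted Size}

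The \emph{resilience} of a circuit is the number of faults per path that it
tolerates, divided by its depth. We show that every function has circuits of
resilience $1/3-\eps$ (Theorem~\ref{thm:third}). Their size is polynomial in
the number of variables and the DNF and CNF sizes, and so is at most
$2^{O_\eps(n)}$.

In the construction each player votes $\theta+1$ times, where $\theta$ is the
fault budget. This is too few votes to identify the player's message. However,
the remaining budgets of all the candidates sum to at most $\theta$, and about
$\theta$ further layers resolve the candidates of both players at once.

We match this with an impossibility bound: no circuit for the parity of an
even number of bits has resilience $1/3$, whatever its size and fan-in
(Theorem~\ref{thm:upper}).

\begin{table}[h]\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Model} & \textbf{Achievable}\quad & \textbf{Impossible}\quad & \textbf{Ref.}\\
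\midrule
formulas, sub-exponential size\quad & $1/5-\eps$ & $1/5$ & \cite{BEGY19}\\
circuits & $1/3-\eps$ & $1/3$ & \S\ref{sec:any}\\
\bottomrule
\end{tabular}
\caption{Resilience thresholds. The achievable value holds for every function,
and the impossible value holds for some function.}
\end{table}

\subsection{Our Results: Polynomial Size}

Next we require the resilient circuit to be about as small as a given circuit.
We convert any circuit of size $s$ and depth $d$ into one of size
$s\cdot d^{O_\eps(1)}$, depth $O_\eps(d)$ and resilience $1/4-\eps$
(Theorem~\ref{thm:quarter}). Even when the given circuit is a formula, this
exceeds what a resilient formula of sub-exponential size can achieve in
general.

\begin{table}[h]\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Input} & \textbf{Output size} & \textbf{Resilience} & \textbf{Ref.}\\
\midrule
formula & $\mathrm{poly}(s)$ & $1/5-\eps$ & \cite{BEGY19}\\
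circuit & $s^{O(\log s)}$ & $1/51$ & \cite{EHK22}\\
circuit of polylogarithmic depth\quad & $\mathrm{poly}(s)$ & a constant\quad & \cite{KS25}\\
\midrule
circuit & $s\cdot d^{O_\eps(1)}$\quad & $1/4-\eps$ & \S\ref{sec:poly}, \S\ref{app:proof}\\
\bottomrule
\end{tabular}
\caption{Transformations into resilient circuits.}
\end{table}

Two questions remain open. For general circuits with polynomial overhead, we
only place the threshold in $[1/4,1/3]$. Also, both of our constructions use
unbounded fan-in (we count wires in the size), and we do not determine the
threshold for bounded fan-in.

\subsection{Related Work}

The construction of~\cite{KLM97} tolerates a bounded total number of faults.
The works~\cite{KLR12,BEGY19,EHK22} obtain resilience per path from
interactive coding with feedback, through the Karchmer--Wigderson game. The
early report~\cite{BGY16} stated a threshold of $1/3$ for formulas, and is
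superseded by~\cite{BEGY19}. Kalai and Saxena~\cite{KS25} obtained polynomial
size for circuits of polylogarithmic depth.

The coding scheme of~\cite{BEGY19} already lets a heavily corrupted party
speak less, and notes the similarity to~\cite{AGS16}. Our rewinding circuit
(Lemma~\ref{lem:rewind}) is the classical backspace strategy for channels with
feedback~\cite{Ber64}, also used in~\cite{KLR12}, with early termination
added. Knowing the faults in advance resembles coding for localized
errors~\cite{BGP89}. Our impossibility proof splices two executions, in the
spirit of~\cite{BR14,BEGY19}.

\section{Circuits of Unrestricted Size}\label{sec:any}

\subsection{The short-circuit model}

A circuit is a directed acyclic graph with one output. Its sources are
literals, and its other nodes are AND and OR gates of any fan-in. Its size is
its number of wires, and its depth is the largest number of gates on a path. A
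\emph{fault pattern} $E$ is a set of \emph{faulty} gates, each of which
outputs a specified one of its inputs. The other gates are \emph{sound}.

\begin{definition}
Given $E$, let $N(g)$ be the largest number of faulty gates on a path that
ends at the node $g$, counting $g$ itself. A circuit for $f$ \emph{tolerates
$\theta$ faults} if it outputs $f(x)$ for every $x$ and every $E$ with
$N(\mathrm{output})\le\theta$. Its \emph{resilience} is the largest such
$\theta$ divided by its depth.
\end{definition}

A gate whose inputs all agree outputs their common value, even if it is
faulty. We use this fact throughout. For example, an \emph{OR-chain on $z$
from $h$} consists of gates $y_i=y_{i-1}\vee z$, with $y_0=h$. If $z=1$ and
some gate of the chain is sound, then that gate and all later ones output $1$.
The \emph{dual} of a construction or statement exchanges AND with OR and $0$
with $1$. AND-chains are defined dually.

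Both of our circuits have a \emph{top} part whose leaves are wired into a
\emph{ground} part. The gates of the ground are arranged in layers
$1,\dots,R$, and read only literals and gates of lower layers. Every layer $t$
contains two \emph{hubs}. The hub $U_t$ is the OR, and the hub $V_t$ is the
AND, of $x_1$, $\neg x_1$ and \emph{all} gates in layers below $t$. Ground
gates with no path to the output may be deleted at the end; in the analysis we
keep them and regard them as sound.

Given $E$, let $W(t)$ be the maximum of $N(g)$ over the gates in layers at
most $t$, with $W(t)=0$ for $t\le0$. Then $W(t)-W(t-1)\in\{0,1\}$. Layer $t$
is \emph{busy} if this difference is $1$, and \emph{idle} otherwise.

\begin{lemma}\label{lem:hub}
Both hubs of layer $t$ have $N\ge W(t-1)$. If layer $t$ is idle then $U_t=1$
and $V_t=0$. A path from a hub of layer $t$ to a gate of layer $t'$ contains
at most $W(t')-W(t-1)$ faulty gates.
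\end{lemma}
\begin{proof}
Every path that ends below layer $t$ extends to either hub. This gives the
first and last claims. It also shows that a faulty hub makes its layer busy,
and a sound hub reads both $x_1$ and $\neg x_1$. \qed
\end{proof}

Given $x$ and $E$, we say that a node $g$ \emph{serves the budget $b$} if
either $g$ has value $f(x)$ or $N(g)>b$.

\subsection{Tolerating fault rates up to $1/3$}

\begin{theorem}\label{thm:third}
Let $f:\{0,1\}^n\to\{0,1\}$ be non-constant, with a DNF of at most $m$ terms
and a CNF of at most $m$ clauses. For every $\theta$ there is a circuit for
$f$ of depth at most $3\theta+7$ and size $(nm)^{O_\theta(1)}$ that tolerates
$\theta$ faults.
\end{theorem}

We first show how to choose among candidates that have different budgets.
Given a node $h$, and nodes $z_i$ with integer budgets $\alpha_i\ge0$ for
$i\in I$, define an \emph{OR-ballot} recursively. If $I=\{i\}$, it is an
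OR-chain of $\alpha_i+1$ gates on $z_i$ from $h$. Otherwise it is an OR gate
with one input for each $i\in I$. That input is the OR-ballot obtained by
lowering every budget other than $\alpha_i$ by one, and deleting the indices
whose budgets become negative. AND-ballots are dual.

\begin{lemma}\label{lem:ballot}
A path contains at most $2+\sum_i\alpha_i$ gates of an OR-ballot. Its output
$g$ satisfies the following.
\begin{enumerate}
\item If $h$ and all the $z_i$ are $0$, then $g=0$.
\item If $z_i=1$ and $N(g)\le N(h)+\alpha_i$ for some $i$, then $g=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step of the recursion either lowers the sum of the budgets or reaches a
chain. This gives the depth bound, and item~1 is immediate.

We prove item~2 by induction. In a chain at most $\alpha_i$ gates are faulty,
so one is sound. Otherwise, if $g$ is sound, the hypothesis holds for its
$i$-th input. If $g$ is faulty, each of its inputs $g'$ has
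$N(h)\le N(g')\le N(h)+\alpha_i-1$. So $\alpha_i\ge1$, and the index $i$
survives in $g'$ with budget at least $\alpha_i-1$. Hence all inputs of $g$
are $1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:third}]
We may assume that no term or clause contains both a variable and its
negation. Then every term shares a literal with every clause, since otherwise
some input would satisfy the term and falsify the clause.

\smallskip\noindent\emph{The ground.}
Let $R=\theta+5$. Besides the hubs, the ground contains the following ballots,
each with at most $\theta+1$ indices.
\begin{itemize}
\item \emph{Lower ballots:} all AND- and OR-ballots in which the $z_i$ are
literals, $h$ is one of the $z_i$, and the budgets sum to at most $\theta$.
The layer of each gate is its depth.
\item \emph{Upper ballots:} for each $t$, all OR-ballots with $h=V_t$ and all
AND-ballots with $h=U_t$, in which the $z_i$ are outputs of lower ballots in
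layers below $t$ and the budgets sum to at most $R-t-2$. Their gates are
placed in layers $t+1,\dots,R$.
\end{itemize}

\noindent\emph{The top.}
A \emph{$1$-ticket} is a term together with a set of layers. It \emph{fits}
$(x,E)$ if $x$ satisfies the term and the set is the set of busy layers. A
\emph{$0$-ticket} is a clause together with a set of layers, and it fits if
$x$ falsifies the clause and the set is the set of busy layers.

The top is a tree. Starting from the output, it has $\theta+1$ levels of OR
gates, each gate having one input per $1$-ticket. These are followed by
$\theta+1$ levels of AND gates, each having one input per $0$-ticket. A leaf
thus records $\theta+1$ votes of each kind. A ticket with $k\ge1$ votes gets
the budget $k-1$. On each side the budgets sum to at most $\theta$. We wire
the leaf to the gate given by the following claim.

\begin{claim}
For each leaf there is a ground gate $g$ with this property: if a ticket with
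at least one vote fits $(x,E)$, then $g$ serves the budget of that ticket.
\end{claim}

Index the $1$-tickets that have votes by $i$, with budgets $b_i$, and the
$0$-tickets that have votes by $j$, with budgets $b'_j$. Let $W_i(t)$ and
$W'_j(t)$ count the layers up to $t$ in their sets, and put
\[
S(t)=\sum_i\min\{b_i,W_i(t)\},\qquad S'(t)=\sum_j\min\{b'_j,W'_j(t)\}.
\]
Let $t$ be least with $\min\{S(t),S'(t)\}\le t-3$. Then $3\le t\le\theta+3$.
By duality assume $S'(t)\le t-3$. The minimality of $t$ gives
\begin{equation}\label{eq:min}
S'(t-1)=S'(t)=t-3,\qquad S(t-1)\ge t-3 .
\end{equation}

Let $\ell_{ij}$ be a literal shared by term $i$ and clause $j$. For each $i$,
let $z_i$ be the lower AND-ballot on the literals $(\ell_{ij})_j$ with budgets
$\beta_j=\min\{b'_j,W'_j(t-1)\}$. By~\eqref{eq:min} and
Lemma~\ref{lem:ballot}, it lies below layer $t$. Let $g$ be the OR-ballot on
the $z_i$ with $h=V_t$ and budgets $\alpha_i=b_i-\min\{b_i,W_i(t-1)\}$. These
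sum to at most $\theta-(t-3)=R-t-2$, so $g$ is an upper ballot.

Suppose ticket $i$ fits $(x,E)$ and $N(g)\le b_i$. All the literals
$\ell_{ij}$ are true, so $z_i=1$. Also $W_i(t-1)\le N(V_t)\le b_i$, and hence
$N(g)\le W_i(t-1)+\alpha_i\le N(V_t)+\alpha_i$. Lemma~\ref{lem:ballot} gives
$g=1$.

Suppose ticket $j$ fits $(x,E)$ and $N(g)\le b'_j$. Then
$W'_j(t-1)\le N(V_t)\le b'_j$, so $\beta_j=W'_j(t-1)$. Each $z_i$ has
$N(z_i)\le\beta_j$ and $\ell_{ij}=0$, so $z_i=0$ by the dual of
Lemma~\ref{lem:ballot}. If $V_t$ were faulty, we would have
$W'_j(t-1)+1=N(V_t)\le\min\{b'_j,W'_j(t)\}$, contradicting $S'(t)=S'(t-1)$. So
$V_t=0$, and $g=0$. This proves the claim.

\smallskip\noindent\emph{Correctness.}
Let $f(x)=1$ and $N(\mathrm{output})\le\theta$, and fix a $1$-ticket that fits
$(x,E)$. Suppose the output is $0$, and walk down the top through nodes of
value $0$. At a sound OR gate all inputs are $0$, and we take the input of the
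fixed ticket. At any other gate we take any input of value $0$.

If the ticket receives $k$ votes, the walk contains at least $\theta+1-k$
faulty gates. Hence $k\ge1$, and the ground gate $g$ that we reach has
$N(g)\le k-1$. The claim gives $g=1$, a contradiction. The case $f(x)=0$ is
dual.

The depth is at most $2(\theta+1)+R=3\theta+7$. The ground has size
$n^{O_\theta(1)}$, and the top has size $(m2^R)^{O(\theta+1)}$. \qed
\end{proof}

\subsection{Impossibility bound}

Write $\bar x$ for the bitwise complement of $x$. The hypothesis of the next
theorem holds for the parity of any positive even number of bits.

\begin{theorem}\label{thm:upper}
Suppose $f(x)=f(\bar x)=1$ and $f(y)=f(\bar y)=0$ for some $x,y$. Then every
circuit for $f$ that tolerates $\theta$ faults has depth at least $3\theta+2$.
In particular, its resilience is less than $1/3$.
\end{theorem}
\begin{proof}
The \emph{OR-height} of a node is the largest number of OR gates on a path
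ending at it. Let $E_1$ make every OR gate of OR-height at most $\theta$
faulty, selecting an input of minimum value on $x$; the selections are made
from the bottom up. Every path has at most $\theta$ of these faults. Define
AND-height dually, and let $E_0$ be the dual pattern for $y$.

Call a node \emph{split} if it is $1$ under $(x,E_1)$ and $0$ under $(y,E_0)$.
The output is split. A split OR gate is sound in $E_0$, so all its inputs are
$0$ under $(y,E_0)$. One of them is $1$ under $(x,E_1)$, and that input is
split. Dually, a split AND gate has a split input. So there is a walk $Q$
through split nodes from the output down to a literal.

Let $g$ be the first node of $Q$ with OR-height at most $\theta$. Under
$(x,E_1)$, every gate in the subcircuit of $g$ outputs the minimum of its
inputs. Since $g=1$, all literals in this subcircuit are true on $x$, and
hence false on $\bar x$.

Now consider the input $\bar x$, and let the only faults be the OR gates of
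$Q$ above $g$, each selecting the next node of $Q$. Then $g$ and all nodes of
$Q$ above it are $0$, so the circuit errs. Therefore $Q$ has at least
$\theta+1$ OR gates above $g$. Dually, it has at least $\theta+1$ AND gates
above its first node $g'$ of AND-height at most $\theta$.

By symmetry assume that $g$ is not above $g'$. Then $Q$ has at least
$2\theta+2$ gates above $g$. The lowest of them has OR-height at least
$\theta+1$, by the choice of $g$. Joining the two paths gives depth at least
$(2\theta+1)+(\theta+1)$. \qed
\end{proof}

\section{Circuits of Polynomial Size}\label{sec:poly}

The tickets of Section~\ref{sec:any} contain a term or a clause, which a small
circuit need not provide. We now use the top only to send information about
the faults, and simulate the given circuit in the ground.

\subsection{Rewinding with early termination}

Let $I$ be a finite nonempty set and let $\theta\ge0$. Suppose we are given
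\emph{exit} nodes $e(i,p)$ for $i\in I$ and $0\le p\le\theta$. The
\emph{OR-rewinder} with budget $\theta$ has the gates
\[
B_p=\bigvee_{i\in I}S_{i,0,p},\qquad
S_{i,k,p}=S_{i,k+1,p}\vee S_{i,k-1,p-1}\quad(0\le k<p\le\theta),
\]
where $S_{i,-1,p}$ stands for $B_p$ and $S_{i,p,p}$ stands for $e(i,p)$. Its
output is $B_\theta$. In the game, Alice proposes $i$ and then repeatedly
confirms it or steps back. Each step back accounts for one fault and lowers
the remaining budget $p$. AND-rewinders are dual.

\begin{lemma}\label{lem:rewind}
A walk from the output to the exit $e(i,p)$ crosses $2\theta-p+1$ gates of the
rewinder. Suppose that, for some $\kappa\ge0$ and $i^*\in I$,
\begin{enumerate}
\item every exit has $N\ge\kappa$, and $N(B_\theta)\le\kappa+\theta$;
\item $e(i^*,p)=1$ for every $p$ with $N(e(i^*,p))\le\kappa+p$.
\end{enumerate}
Then $B_\theta=1$.
\end{lemma}
\begin{proof}
The walk has $\theta-p$ backward steps and takes $k$ from $-1$ to $p$. So it
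has $\theta+1$ forward steps, which gives the count.

Let $\mathrm{err}(S_{i,k,p})=k+1$ for $i\ne i^*$, and let $\mathrm{err}=0$ at
all other nodes. We show, from the exits upwards, that a node with budget $p$
has value $1$ whenever $\mathrm{err}+N\le\kappa+p$. No exit with $i\ne i^*$
satisfies this inequality, and the exits of $i^*$ are covered by item~2.

Consider a gate that satisfies it. If the gate is sound and $\mathrm{err}=0$,
its forward input for $i^*$ satisfies it too. If the gate is sound and
$\mathrm{err}>0$, its backward input does, because $\mathrm{err}$ and $p$ both
drop by one. If the gate is faulty, then on passing to any input $N$ drops by
at least one, while $\mathrm{err}-p$ grows by at most one. So all its inputs
are $1$. \qed
\end{proof}

The depth used and the budget that remains always add up to $2\theta+1$. This
is the trade-off of~\cite{AGS16} in circuit form.

\subsection{Tolerating fault rates up to $1/4$}

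\begin{theorem}\label{thm:quarter}
For every $\eps>0$, every circuit of fan-in $2$, size $s$ and depth $d\ge2$
has an equivalent circuit of size $s\cdot d^{O_\eps(1)}$, depth $O_\eps(d)$
and resilience at least $1/4-\eps$.
\end{theorem}

The top consists of an OR-rewinder followed by AND-rewinders. It leaves
budgets $p$ and $q$ after about $4\theta-p-q$ gates. So it suffices to finish
the computation in about $p+q$ layers of the ground.

The ground is made of \emph{stages}. In each stage the players make one move
in the given circuit and choose the next stage. They choose the shortest one
in which their busy layers together fill slightly less than the whole length.
A long stage is therefore paid for by the adversary.

One of the two players may be busy in more than half of a stage, and then
rewinding is useless to her. She instead names a sound gate in advance, for
every possible message of the other player. The other player is busy in less
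than half of the relevant layers, and he rewinds. He has only $O(\log d)$
choices for the next stage, which keeps the size polynomial. The proof is in
Appendix~\ref{app:proof}.

\appendix
\section{Proof of Theorem~\ref{thm:quarter}}\label{app:proof}

Let $C$ be the given circuit and $f$ its function. For a node $v$ of $C$, let
$d(v)$ be its depth and $v(x)$ its fault-free value. Fix an integer
$K\ge\max\{18,3/\eps\}$ and set
\[
\lambda=1-9/K,\qquad r_0=2K^3,\qquad \theta=Kr_0d,\qquad
r_j=r_{j-1}+2K^2\lceil r_{j-1}/(2K^3)\rceil .
\]
Each \emph{scale} $r_j$ is a multiple of $2K^2$, and
$1+1/K\le r_j/r_{j-1}\le1+2/K$. In particular,
\begin{equation}\label{eq:scale}
\lambda r_j\le(1-7/K)\,r_{j-1}.
\end{equation}
We use the scales $r_0,\dots,r_J$, where $J$ is least with $r_J\ge4\theta$.
Thus $J=O_K(\log d)$. Put
\[
t(a,b)=\lceil(a+b)/\lambda\rceil+r_0d+1 .
\]
The ground has $R=t(\theta,\theta)+1$ layers.

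\subsection{Stages}

A stage of scale $r$ occupies $r$ consecutive layers. We divide them into
blocks $1,\dots,K$, from the bottom up, each of $\ell=r/K$ layers. Note that
$\ell$ is a multiple of $2K$.

A \emph{shape} consists of a type, $\vee$ or $\wedge$, and integers $i,k$ with
$1\le i$ and $i+2\le k\le K-1$. For a vector $c=(c_1,\dots,c_K)$ consider the
conditions
\begin{align}
c_i\le\ell-2\quad&\text{and}\quad c_k+\dots+c_K\le(K-k-1)\ell,\tag{H}\\
c_k\le\ell-2\quad&\text{and}\quad c_i+\dots+c_{k-1}\le(k-i-2)\ell/2.\tag{L}
\end{align}
A shape of type $\vee$ is \emph{$1$-safe} for $c$ if (H) holds, and
\emph{$0$-safe} for $c$ if (L) holds. For type $\wedge$ the two conditions are
exchanged. Safety is preserved when entries of $c$ decrease.

\begin{lemma}\label{lem:shape}
Let $\alpha,\beta$ be vectors of nonnegative multiples of $\ell/K$ with
$\sum_h(\alpha_h+\beta_h)\le(K-5)\ell$. Then some shape is $1$-safe for
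$\alpha$ and $0$-safe for $\beta$.
\end{lemma}
\begin{proof}
Let $G(m)=\sum_{h\le m}(\ell-\alpha_h-\beta_h)$. Then $G(0)=0$,
$G(K)\ge5\ell$, and $G$ grows by at most $\ell$ in each step. Let $i$ be least
with $G(i)>0$, and let $k$ be least with $G(k)\ge3\ell$.

At $h=i$ and $h=k$ the function $G$ increases, so
$\alpha_h+\beta_h\le\ell-\ell/K\le\ell-2$. Since $G(i-1)\le0$ and
$2\ell\le G(k-1)<3\ell$, we have
\[
\sum_{h=i}^{k-1}(\alpha_h+\beta_h)\le(k-i-2)\ell,\qquad
\sum_{h=k}^{K}(\alpha_h+\beta_h)\le(K-k-1)\ell .
\]
Thus $i+2\le k\le K-1$, both vectors satisfy (H), and at least one satisfies
(L). Choose the type accordingly. \qed
\end{proof}

A stage of type $\vee$ is built from a DNF $\D$, which is a nonempty family of
nonempty \emph{terms}. Each term is a set of literals and of gates below the
stage. Let $h_i$ and $h_k$ be the hubs $U_\tau$ in the first layers of blocks
$i$ and $k$, and let $\beta=(k-i-2)\ell/2$. The stage has four parts.
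\begin{enumerate}
\item For every node $z$ occurring in $\D$, an OR-chain of $\ell-1$ gates on
$z$ from $h_i$ fills the rest of block $i$. For $0\le p\le\beta$, it is
continued by an AND-chain of $p+1$ gates on $z$. Call the end of this chain
$e(z,p)$.
\item For every term $T$ there is an AND-rewinder with budget $\beta$, index
set $T$ and exits $e(z,p)$. Call its output $A_T$. Together with the
AND-chains it needs $2\beta+2$ layers, so it fits in blocks $i+1,\dots,k-1$.
\item An AND-chain of $\ell-1$ gates on an arbitrary one of the $A_T$, from
$h_k$, fills the rest of block $k$. Call its end $y_0$.
\item The gates $y_m=y_{m-1}\vee\bigvee_TA_T$, for $1\le m\le(K-k)\ell$, fill
blocks $k+1,\dots,K$. Each $y_m$ is a single OR gate. These are the
\emph{outputs} of the stage.
\end{enumerate}
A stage of type $\wedge$ is built dually from a CNF.

In the next lemma, the value of $\D$ means the DNF evaluated, without further
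faults, on the actual values of its nodes. The dual statement holds for type
$\wedge$.

\begin{lemma}\label{lem:stage}
Consider a stage of type $\vee$, and let $c_h$ be the number of busy layers in
block $h$.
\begin{enumerate}
\item If the shape is $1$-safe for $c$ and $\D=1$, then at least a $1/K$
fraction of the outputs are $1$.
\item If the shape is $0$-safe for $c$ and $\D=0$, then all outputs are $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item~1, let $T$ be a term whose nodes are all $1$. By
Lemma~\ref{lem:hub}, each OR-chain in block $i$ has at most $c_i\le\ell-2$
faults, so it contains a sound gate. Hence $e(z,p)=1$ for all $z\in T$ and all
$p$, and $A_T=1$. The outputs lie on a path from $h_k$, so by
Lemma~\ref{lem:hub} and (H) at most $(K-k-1)\ell$ of them are faulty. At least
$\ell$ outputs are therefore sound, and these are $1$.

For item~2, take any term $T$ and a node $z^*\in T$ of value $0$. Let $\kappa$
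be the value of $W$ just below block $i$. Every exit has
$N\ge N(h_i)\ge\kappa$, and (L) gives $N(A_T)\le\kappa+\beta$. If
$N(e(z^*,p))\le\kappa+p$, then one of the $p+1$ gates of its AND-chain is
sound, so $e(z^*,p)=0$. The dual of Lemma~\ref{lem:rewind} gives $A_T=0$.
Since $c_k\le\ell-2$, the chain in block $k$ contains a sound gate, so
$y_0=0$. Hence all outputs are $0$. \qed
\end{proof}

To pick a good output from each of several stages at once, we use a standard
hitting set for rectangles (see~\cite{LLSZ97} for explicit ones).

\begin{lemma}\label{lem:hit}
Let $X_1,\dots,X_m$ be nonempty sets of size at most $r$, where $m\ge1$. There
is a family of at most $K^mmr$ tuples in $\prod X_h$ that meets $\prod Y_h$
for all subsets $Y_h\subseteq X_h$ with $|Y_h|\ge|X_h|/K$.
\end{lemma}
\begin{proof}
Choose $K^mmr$ tuples independently and uniformly. They all miss a given
product with probability at most $e^{-mr}$, and there are at most $2^{mr}$
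products. \qed
\end{proof}

\subsection{Simulating the circuit}

A \emph{task} is a tuple $(v,t,a,b)$, where $v$ is a node of $C$ and $t,a,b$
are integers with $t\le R$, $0\le a,b\le\theta$ and
\begin{equation}\label{eq:task}
a+b\le\lambda\,(t-r_0\,d(v)).
\end{equation}
For every task we define a DNF $\D(v,t,a,b)$ and a CNF $\C(v,t,a,b)$ over
literals and gates in layers at most $t$. The ground consists of the hubs and
one stage for every task, every scale with $t+r_j\le R$, and every shape. This
stage occupies layers $t+1,\dots,t+r_j$. It is built from $\D$ or from $\C$,
according to its type.

If $v$ is a literal, both $\D$ and $\C$ are that literal. For a gate $v$ we
define $\D$ below. The definition of $\C$ is dual, with $a$ and $b$ exchanged.

\smallskip\noindent\emph{Reports.}
For each $j$, divide the layers $t-r_j+1,\dots,t$ into $K$ blocks of length
$\ell_j=r_j/K$. Layers with index at most $0$ count as idle. A \emph{report}
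$\mu$ assigns to block $h$ of scale $j$ a multiple $\mu_{j,h}$ of $\ell_j/K$
in $[0,\ell_j]$. We write $|\mu_j|=\sum_h\mu_{j,h}$ and $|\mu_{-1}|=0$. The
report is \emph{admissible} if $|\mu_j|\le a$ for all $j$. The \emph{true}
report of a fault pattern lists the number of busy layers in each block,
rounded down to a multiple of $\ell_j/K$.

\smallskip\noindent\emph{Options.}
Let $\mu$ be admissible and let $u$ be an input of $v$. For each $j$ put
\[
a'=a-|\mu_{j-1}|,\qquad
b'=\min\bigl\{\theta,\ \lfloor\lambda(t-r_j-r_0\,d(u))\rfloor-a'\bigr\}.
\]
If $b'\ge0$, then $(u,t-r_j,a',b')$ is a task. In that case, a stage of this
task of scale $r_j$ is an \emph{option} for $(\mu,u)$ if its shape is $1$-safe
for the vector $(\mu_{j,h}+\ell_j/K)_h$. There are at most $2K^2(J+1)$ options
for $(\mu,u)$.

\smallskip\noindent\emph{Terms.}
If $v$ is an AND gate, let $P$ be the set of its inputs. If $v$ is an OR gate,
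let $P$ range over the sets consisting of one input. For each $P$ and each
admissible $\mu$, consider all options for $(\mu,u)$ with $u\in P$. A term
consists of
\begin{itemize}
\item all outputs of the options of type $\wedge$, and
\item one output of each option of type $\vee$.
\end{itemize}
The latter choice ranges over the family of Lemma~\ref{lem:hit}, or is empty
if there is no option of type $\vee$. The DNF $\D(v,t,a,b)$ consists of all
these terms.

\begin{lemma}\label{lem:option}
Let $\mu$ be admissible, let $u$ be an input of $v$, and consider a fault
pattern with $W(t)\le b$. Then there is an option for $(\mu,u)$ whose shape is
$0$-safe for the actual busy counts, and whose task $(u,t-r_j,a',b')$ has
$W(t-r_j)\le b'$.
\end{lemma}
\begin{proof}
Let $\nu$ be the true report, so $|\nu_j|\le b$ for all $j$. Let $j$ be least
with $|\mu_j|+|\nu_j|\le(1-7/K)r_j$. It exists because
$2\theta\le(1-7/K)r_J$. Add $\ell_j/K$ to each entry of $\mu_j$ and of
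$\nu_j$. The resulting vectors have total at most $(K-5)\ell_j$, and the
second bounds the actual counts from above. Lemma~\ref{lem:shape} gives a
shape that is $1$-safe for the first and $0$-safe for the second.

Put $b''=b-|\nu_{j-1}|$. Then $0\le W(t-r_j)\le b''\le\theta$. We claim that
\[
a'+b''\le\lambda\,(t-r_j-r_0\,d(u)).
\]
For $j=0$ this follows from~\eqref{eq:task} and $d(u)\le d(v)-1$. For $j\ge1$
it follows from~\eqref{eq:task}, since the minimality of $j$
and~\eqref{eq:scale} give
$|\mu_{j-1}|+|\nu_{j-1}|>(1-7/K)r_{j-1}\ge\lambda r_j$. Thus $b'\ge b''\ge0$,
as required. \qed
\end{proof}

The same argument with $\nu=0$ shows that options always exist, so every term
is nonempty. The zero report is admissible, so $\D$ is nonempty.

\begin{lemma}\label{lem:task}
Let $(v,t,a,b)$ be a task, and fix an input $x$ and a fault pattern. If
$v(x)=1$ and $W(t)\le a$, then $\D=\C=1$. If $v(x)=0$ and $W(t)\le b$, then
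$\D=\C=0$.
\end{lemma}
\begin{proof}
We use induction on $d(v)$; the claim is trivial for literals. By duality it
suffices to treat $\D$.

Suppose $v(x)=1$ and $W(t)\le a$. Choose $P$ so that $u(x)=1$ for all
$u\in P$, and let $\mu$ be the true report. It is admissible. Every option for
$(\mu,u)$ is $1$-safe for the actual counts, and satisfies
$W(t-r_j)\le a-|\mu_{j-1}|=a'$. By induction, the DNF or CNF from which it is
built has value $1$. By Lemma~\ref{lem:stage} and its dual, all outputs of the
options of type $\wedge$ are $1$, and so is at least a $1/K$ fraction of the
outputs of each option of type $\vee$. Lemma~\ref{lem:hit} gives a term whose
nodes are all $1$.

Suppose $v(x)=0$ and $W(t)\le b$. Take any term, arising from $P$ and $\mu$.
Some $u\in P$ has $u(x)=0$. Consider the option for $(\mu,u)$ given by
Lemma~\ref{lem:option}. By induction, the DNF or CNF from which it is built
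has value $0$. If it has type $\vee$, all its outputs are $0$, and the term
contains one of them. If it has type $\wedge$, some output is $0$, and the
term contains all of them. So every term has a node of value $0$. \qed
\end{proof}

\subsection{The top}

The top will bound $N$ only at the ground node that it reaches, whereas
Lemma~\ref{lem:task} needs a bound on $W$. The next lemma closes this gap.

\begin{lemma}\label{lem:exit}
For all $0\le a,b\le\theta$ there is a nonempty family $\mathcal T(a,b)$ of
nonempty sets of nodes, in layers at most $t(a,b)+1$, such that the following
holds for every $x$ and every fault pattern.
\begin{enumerate}
\item If $f(x)=1$, then in some set of the family every node serves the budget
$a$.
\item If $f(x)=0$, then in every set of the family some node serves the budget
$b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $t=t(a,b)$, and let $o$ be the output of $C$. For $1\le\tau\le t$, both
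\[
\pi_\tau=(o,\ \tau-1,\ a-(t-\tau),\ b)\qquad\text{and}\qquad
\pi'_\tau=(o,\ \tau-1,\ a,\ b-(t-\tau))
\]
satisfy~\eqref{eq:task}, because $\lambda\le1$. So each is a task when its
budgets are nonnegative. The family has two kinds of sets.
\begin{enumerate}
\item[(A)] $\{U_\tau\}\cup T$, where $\pi_\tau$ is a task and $T$ is a term of
$\D(\pi_\tau)$.
\item[(B)] $\{V_{\tau+1},\dots,V_{t+1}\}\cup T$, where $T$ is a term of
$\D(\pi'_\tau)$ if $\pi'_\tau$ is a task, and $T=\emptyset$ otherwise.
\end{enumerate}

Let $f(x)=1$. Suppose first that $W(t)\le a$. Since $a<t$, some layer up to
$t$ is idle; let $\tau$ be the highest one. Then $U_\tau=1$ and
$0\le W(\tau-1)\le a-(t-\tau)$. Lemma~\ref{lem:task} gives a set of kind (A)
whose nodes are all $1$. If instead $W(t)>a$, let $\tau$ be least with
$W(\tau)>a$. The hubs $V_{\tau+1},\dots,V_{t+1}$ all have $N>a$. Since
$W(\tau-1)\le a$, Lemma~\ref{lem:task} gives a set of kind (B) in which all
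nodes of $T$ are $1$.

Let $f(x)=0$. In a set of kind (A), if $W(\tau-1)>b$ then $N(U_\tau)>b$.
Otherwise $T$ has a node of value $0$, by Lemma~\ref{lem:task}. Now take a set
of kind (B). If $W(t)>b$, then $N(V_{t+1})>b$. If one of the layers
$\tau+1,\dots,t$ is idle, its hub $V$ is $0$. In the remaining case
$0\le W(\tau-1)\le b-(t-\tau)$. Then $\pi'_\tau$ is a task, and $T$ has a node
of value $0$. \qed
\end{proof}

Let $\Gamma=\{0,\theta/K,2\theta/K,\dots,\theta\}$, and write $\hat p$ for $p$
rounded up to $\Gamma$. The top is an OR-rewinder with budget $\theta$. Its
indices are the maps $\varphi$ that assign to each $(a,b)\in\Gamma^2$ a set
$\varphi(a,b)\in\mathcal T(a,b)$.

Its exit $e(\varphi,p)$ is the output of an AND-rewinder with budget $\theta$.
The indices of this AND-rewinder are the maps $\psi$ that assign to each
$b\in\Gamma$ a node $\psi(b)\in\varphi(\hat p,b)$. Its exit for $(\psi,q)$ is
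the node $\psi(\hat q)$.

\smallskip\noindent\emph{Correctness.}
Assume $N(\mathrm{output})\le\theta$. If $f(x)=1$, choose $\varphi^*$ so that
every node of $\varphi^*(a,b)$ serves the budget $a$, for all $(a,b)$. Suppose
$N(e(\varphi^*,p))\le p$. Then every exit of that AND-rewinder has
$N\le\hat p$, and hence has value $1$. So $e(\varphi^*,p)=1$, and
Lemma~\ref{lem:rewind} with $\kappa=0$ shows that the output is $1$.

If $f(x)=0$, consider any $e(\varphi,p)$. Choose $\psi^*$ so that $\psi^*(b)$
serves the budget $b$ for every $b\in\Gamma$. Then $\psi^*(\hat q)=0$ whenever
its $N$ is at most $q$. The dual of Lemma~\ref{lem:rewind} gives
$e(\varphi,p)=0$. This holds for all exits, so the output is $0$.

\smallskip\noindent\emph{Depth.}
A path through exits with budgets $p$ and $q$ has at most
\[
(2\theta-p+1)+(2\theta-q+1)+t(\hat p,\hat q)+1
\]
gates. We have $1/\lambda\le1+18/K\le2$ and $r_0d=\theta/K$. Therefore
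$t(\hat p,\hat q)\le p+q+41\theta/K+2$. The depth is at most
$4\theta+41\theta/K+5\le(4+46/K)\theta$, which is $O_\eps(d)$. The resilience
is at least $1/(4+46/K)\ge1/4-3/K\ge1/4-\eps$.

\smallskip\noindent\emph{Size.}
Recall that $\theta$, $R$ and all scales are $O_K(d)$, and that
$J=O_K(\log d)$. A task has at most $(K+1)^{K(J+1)}=d^{O_K(1)}$ reports. For
each report there are $O_K(\log d)$ options, so the family of
Lemma~\ref{lem:hit} has size $d^{O_K(1)}$. Hence every $\D$, every $\C$ and
every stage has size $d^{O_K(1)}$.

There are $O_K(sd^3)$ tasks, each with $O_K(\log d)$ stages. The hubs add at
most $2R$ wires for each ground gate, and $4R$ wires from literals. Finally,
each family $\mathcal T(a,b)$ has size $d^{O_K(1)}$ and $|\Gamma|=K+1$, so the
top has size $d^{O_K(1)}$. The total is $s\cdot d^{O_\eps(1)}$, which
completes the proof of Theorem~\ref{thm:quarter}. \qed

\end{document}
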